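\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\bl}{{\mathbf l}}
\newcommand{\Tb}{T_{\mathbf b}}
\newcommand{\Mlog}{M_{L(\log L)^m}}
\newcommand{\cz}{Calder\'on--Zygmund }

\begin{document}

\title[Iterated commutators on product spaces]{Sharp end-point estimates for iterated commutators on product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iterated commutators on a product of $k$ Euclidean spaces are studied near $L^1$. The commutator of $k$ \cz operators with a function in product $BMO$ is shown to be of weak type $L(\log L)^{2k-1}$, and that of a Journ\'e operator with $m$ functions in little $bmo$ of weak type $L(\log L)^{m+k-1}$. Both results are sharp and hold with strong $A_1$ weights. They follow from Coifman--Fefferman inequalities valid for all exponents and all strong $A_\infty$ weights.
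\end{abstract}

\maketitle

\section{Introduction and main results}

A theorem of Coifman, Rochberg and Weiss \cite{CRW} says that the commutator
$$[b,T]f=b\,Tf-T(bf)$$
of a \cz operator with $b\in BMO$ is bounded on $L^p$ for $1<p<\infty$. Its behavior at $p=1$ was found by P\'erez \cite{P1}. If $\Phi_a(t)=t(1+\log^+t)^a$, then
$$|\{|[b,T]f|>t\}|\lesssim\int\Phi_1(|f|/t).$$
The logarithm has a simple explanation. While $T$ is dominated in $L^p(w)$, $w\in A_\infty$, by the Hardy--Littlewood maximal function \cite{CF}, the commutator is dominated by its second iterate, or equivalently by the maximal function of $L\log L$ averages \cite{P2}.

P\'erez, Pradolini, Torres and Trujillo-Gonz\'alez \cite{PPTT} showed that this explanation survives iteration in the multilinear theory. They compared the iterated commutator with a single Orlicz maximal function, found the distribution of the latter by composing Young functions, and obtained the sharp end-point estimate. We use their plan to settle the end-point problem in the multi-parameter theory.

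Write $\R^n=\R^{n_1}\times\dots\times\R^{n_k}$ and call a product of $k$ cubes a rectangle. From now on $M$ is the strong maximal operator, $M^2=M\circ M$, and the classes $A_p$ are defined with rectangles. There are two basic commutators in this setting. The first is
$$C_b=[T_1,[T_2,\dots[T_k,b]\dots]],$$
where $T_j$ is a \cz operator in the $j$-th variable and $b$ is in the product space $BMO$ of Chang and R.~Fefferman \cite{ChF}. Its $L^p$ bounds are due to Ferguson and Sadosky \cite{FS} for Hilbert transforms, to Lacey, Petermichl, Pipher and Wick \cite{LPPW} for Riesz transforms, and to Dalenc and Ou \cite{DO} in general. The second is
$$\Tb=[b_1,[b_2,\dots[b_m,T]\dots]],$$
where $T$ is a $k$-parameter \cz (or Journ\'e) operator and the $b_j$ are in the smaller space $bmo$; see \cite{FS,OPS}. Weighted bounds for both, with $1<p<\infty$, are in \cite{HPW,LMV,A}, and the $BMO$ end of the scale is considered in \cite{Se}.

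Near $L^1$, the results we know concern the singular integrals themselves. They include the $L\log L$ estimates of R.~Fefferman \cite{F} and of Cowling, Lee, Li and Pipher \cite{CLLP}, and the multiplier theorem of Bakas and Parissis \cite{BP}. We have found no weak end-point estimate for either commutator when $k\ge2$. The one-parameter tools are not available. Oscillations over rectangles do not describe $BMO$ \cite{Ca}, the usual sparse bound fails even for $M$ \cite{BCOR}, and $(Mf)^{1/2}$ need not be an $A_1$ weight \cite{So}. Nevertheless, the control by maximal functions remains true. In both theorems below $f$ is bounded and has compact support.

\begin{theorem}\label{control}
Let $0<p<\infty$, $w\in A_\infty$ and $m\ge0$. Then
\begin{align}
\|C_bf\|_{L^p(w)}&\le C\,\|b\|_{BMO}\,\|M^2f\|_{L^p(w)},\label{CFa}\\
\|\Tb f\|_{L^p(w)}&\le C\prod_{j=1}^m\|b_j\|_{bmo}\,\|\Mlog f\|_{L^p(w)},\label{CFb}
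\end{align}
where $\Mlog$ is the maximal operator of $L(\log L)^m$ averages over rectangles.
\end{theorem}

This leads to the following end-point result.

\begin{theorem}\label{endpoint}
Let $w\in A_1$, $\|b\|_{BMO}\le1$ and $\|b_j\|_{bmo}\le1$. Then, for all $t>0$,
\begin{align}
w(\{|C_bf|>t\})&\le C\int_{\R^n}\Phi_{2k-1}\Big(\frac{|f|}t\Big)\,w,\label{weaka}\\
w(\{|\Tb f|>t\})&\le C\int_{\R^n}\Phi_{m+k-1}\Big(\frac{|f|}t\Big)\,w.\label{weakb}
\end{align}
Neither Young function can be replaced by one of smaller order at infinity, even for $w=1$ and Hilbert transforms.
\end{theorem}

The last assertion can be checked at once. Let $n_j=1$, let $T_j$ be the Hilbert transform, and take $T=T_1\cdots T_k$, $b=\prod_j\log|x_j|$, $b_1=\dots=b_m=\log|x_1|$ and $f=\chi_{(0,1)^k}$. If all $x_j>2$, then
$$|C_bf(x)|\gtrsim\prod_{j=1}^k\frac{\log x_j}{x_j},\qquad
|\Tb f(x)|\gtrsim\frac{(\log x_1)^m}{x_1\cdots x_k}.$$
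Put $s=k$ in the first case and $s=m$ in the second. For small $c$ and $t$, the commutator exceeds $t$ on the set where
$$t^{-\frac1{4k}}\le x_j\le t^{-\frac1{2k}}\quad(j\ge2),\qquad
c\le\frac{t\,x_1\cdots x_k}{\log^s(1/t)}\le2c,$$
because there $\log x_j\ge\frac1{4k}\log(1/t)$ for every $j$. This set has measure comparable to $\Phi_{s+k-1}(1/t)$, while $\int\Psi(f/t)=\Psi(1/t)$ for any Young function $\Psi$.

\medskip

The case $m=0$ of \eqref{CFb} is the Coifman--Fefferman inequality for $T$. For smooth convolution kernels it follows from weighted Hardy space theory \cite{DHLW}. For Journ\'e operators that theory ties the range of $p$ and $w$ to the regularity of the kernel \cite{Lee}.

We replace the pointwise sharp function estimate of \cite{PPTT} by two results. Theorem~\ref{model} bounds dyadic model operators by $M$ with an arbitrarily small exponential loss in the complexity. Theorem~\ref{sharp} is a Fefferman--Stein inequality over rectangles in which the oscillation is taken in only one variable. It implies that $M$ may be applied to both sides of a Coifman--Fefferman inequality. Both results rest on Theorem~\ref{merry}, which extends an inequality of Merryfield \cite{Me}. A martingale form of Merryfield's inequality is due to Rey \cite{R}, who used it to extend Brossard's two-parameter comparison of square and maximal functions. See \cite{CLR} for a related cancellative sparse bound.

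Section~\ref{background} collects definitions and standard facts. Theorem~\ref{control} is proved in Section~\ref{three}, and Theorem~\ref{endpoint} in Section~\ref{four}.

We close with a dual form of \eqref{CFa}. For $\alpha\subset\{1,\dots,k\}$ let $T_\alpha=\prod_{j\in\alpha}T_j$. Then
\begin{equation}\label{form}
\av{C_bf,\phi}=\int b\,\mathcal B(f,\phi),\qquad
\mathcal B(f,\phi)=\sum_\alpha(-1)^{k-|\alpha|}\,T_{\alpha^c}f\cdot T_\alpha^*\phi .
\end{equation}
Hence, if $\phi$ is bounded with compact support and $|\phi|\le w\in A_\infty$, the norm of $\mathcal B(f,\phi)$ in the product Hardy space $H^1$ is at most $C\int M^2f\,w$.

\section{Some background definitions and estimates}\label{background}

Taking real and imaginary parts, we assume that all functions and operators are real. We write $\av f_R$ for an average and $f_R=\av{f,h_R}$ for a Haar coefficient. If a rectangle $I$ involves only some of the variables, then $\av f_I$ and $f_I$ are functions of the others. Sums containing Haar coefficients run over all the Haar functions attached to each rectangle.

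\subsection{\cz operators and symbols}
The $T_j$ are $L^2$-bounded operators with standard kernels. A $k$-parameter \cz operator is understood as in Ou \cite[Section 2]{O}. It is a singular integral of Journ\'e's type \cite{J} which is bounded on $L^2$ together with its partial adjoints.

The norm of $bmo$ is $\sup_R\av{|b-\av b_R|}_R$. A function $b\in L^2_{\rm loc}$ is in $BMO$ if
$$\sum_{R\subset\Omega}b_R^2\le\|b\|_{BMO}^2|\Omega|$$
for every product of dyadic grids and every union $\Omega$ of its rectangles; see \cite{PW}. We will use the dyadic $H^1$--$BMO$ duality
\begin{equation}\label{duality}
\sum_R|b_Rc_R|\lesssim\|b\|_{BMO}\int\Big(\sum_Rc_R^2\frac{\chi_R}{|R|}\Big)^{1/2}.
\end{equation}
If $f,\phi\in L^4$ are supported in a rectangle, each term of $\mathcal B(f,\phi)$ is in $L^2$ and is supported in that rectangle. Thus \eqref{form} defines $C_bf$ as a locally integrable function.

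\subsection{Orlicz norms}
We set
$$\|f\|_{\Phi_m,R}=\inf\{\lambda>0:\av{\Phi_m(|f|/\lambda)}_R\le1\}$$
and $\Mlog f(x)=\sup_{R\ni x}\|f\|_{\Phi_m,R}$. The John--Nirenberg inequality and the generalized H\"older inequality give
\begin{equation}\label{holder}
\av{|b-\av b_R|^m|f|}_R\lesssim\|b\|_{bmo}^m\|f\|_{\Phi_m,R}.
\end{equation}

\subsection{Weights}
Slices and partial averages of an $A_r$ weight are uniformly in $A_r$. If $w\in A_r$, $r>1$, then $M$ is bounded on $L^r(w)$, $w\in A_{r'}$ for some $r'<r$, and
\begin{equation}\label{root}
\av w_R\lesssim\av{w^{1/2}}_R^2 .
\end{equation}
By the reverse H\"older and John--Nirenberg inequalities, the weights $e^dw$ are uniformly in $A_r$ when $\|d\|_{bmo}$ is small enough. If $M$ is bounded on a Banach lattice $Z$ and $\phi\in Z$, the Rubio de Francia algorithm gives $W$ with
\begin{equation}\label{rdf}
|\phi|\le W,\qquad\|W\|_Z\le2\|\phi\|_Z,\qquad MW\le2\|M\|_{Z\to Z}W.
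\end{equation}

We write $F\prec G$ if
$$\|F\|_{L^p(w)}\le C\|G\|_{L^p(w)}\qquad\text{for all }0<p<\infty,\ w\in A_\infty,$$
where $C$ depends only on $p$, on an $r$ and a bound for $[w]_{A_r}$, and on fixed parameters. It suffices to prove this inequality
\begin{itemize}
\item[(i)] for one $p$ and all $w\in A_\infty$, or
\item[(ii)] for all $p<1$ and all $w\in A_1$.
\end{itemize}
Part (i) is the extrapolation theorem of Cruz-Uribe, Martell and P\'erez \cite[Theorem 2.1]{CMP}; their assumption that the left side is finite is removed by truncating $F$. For (ii), take $r>\max(1,p)$ with $w\in A_r$, compute $\||F|^{p/r}\|_{L^r(w)}$ by duality, and apply \eqref{rdf} in the dual space.

\subsection{Finite dyadic models}
A finite model consists of a rectangle $Q_1\times\dots\times Q_k$ and finitely many generations of dyadic subcubes of each $Q_j$. Functions and weights are constant on the smallest rectangles, and $M$, $A_r$ and $\prec$ refer to the rectangles of the model. The facts above hold with constants independent of the model.

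We count the constant $|Q_j|^{-1/2}$ as a Haar function attached to $Q_j$, and call the others cancellative. The tensor products $h_R$ then form an orthonormal basis, with at most $2^n$ elements attached to each $R$. We put
$$Sf=\Big(\sum_Rf_R^2\frac{\chi_R}{|R|}\Big)^{1/2},\qquad f^*=\max_R|\av f_R|\chi_R .$$
For $W\in A_2$ we have $\|Sf\|_{L^2(W)}\approx\|f\|_{L^2(W)}$, also when $S$ acts in only some of the variables. The family $\ch^{\bi}(K)$ consists of the rectangles which are $i_j$ generations below $K$ in the $j$-th variable, for each $j$. The corresponding ancestor of $R$ is $R^{(\bi)}$, where a missing ancestor of $R_j$ is replaced by $Q_j$.

\subsection{Local operators}
A sublinear operator $P$ on a finite model is \emph{local} if each $Ph_R$ is supported in $R$, and the norm of $P$ on $L^2(W)$ is bounded in terms of $[W]_{A_1}$. The identity and $f\mapsto f^*$ are examples. Local operators satisfy
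\begin{equation}\label{local}
Pf\prec Sf .
\end{equation}
This is the usual argument of product Hardy space theory. Let $\Omega=\{Sf>\lambda\}$, $\widetilde\Omega=\{M\chi_\Omega>1/2\}$ and $f'=\sum_{R\not\subset\widetilde\Omega}f_Rh_R$. Outside $\widetilde\Omega$ we have $|Pf|\le|Pf'|$. If $W\in A_1$ and $R\not\subset\widetilde\Omega$, then $W(R)\lesssim W(R\setminus\Omega)$. Therefore
$$W(\{|Pf|>\lambda\})\lesssim W(\Omega)+\lambda^{-2}\int_{\Omega^c}(Sf)^2W.$$
Integration in $\lambda$ and (ii) give \eqref{local}.

Further examples come from paraproducts. In one variable, a family $(X_I)$ indexed by the cancellative Haar functions is \emph{elementary} if
$$X_If=\av{f,h_I'}\kappa_I\ \text{ for all }I,\qquad\text{or}\qquad X_If=\av{f,\kappa_I}h_I'\ \text{ for all }I.$$
Here $h_I'$ is a Haar function on $I$, and $\kappa_I$ is supported in $I$ with $\av{|\kappa_I|^s}_I^{1/s}\le C_s/|I|$ for all $s<\infty$. Given an elementary family in each variable, we have
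\begin{equation}\label{para}
\Big\|\sum_R\beta_R\,X_{R_1}\otimes\dots\otimes X_{R_k}\Big\|_{L^2(W)\to L^2(W)}\lesssim\|\beta\|_{BMO},\qquad W\in A_2.
\end{equation}
Indeed, write $R=I\times V$ according to the two kinds of families, and let $M_{(r)}f=M(|f|^r)^{1/r}$, $r>1$. The bilinear form is $\sum\beta_R\av{f_I,\kappa_V}\av{\phi_V,\kappa_I}$. By \eqref{duality} and H\"older's inequality it is at most
$$C\|\beta\|_{BMO}\int\Big(\sum_I(M_{(r)}f_I)^2\frac{\chi_I}{|I|}\Big)^{1/2}
\Big(\sum_V(M_{(r)}\phi_V)^2\frac{\chi_V}{|V|}\Big)^{1/2}.$$
For $r$ close to $1$, the weights $\av W_I$ and $\av{W^{-1}}_V$ are uniformly in $A_{2/r}$. So the integral is at most $C\|f\|_{L^2(W)}\|\phi\|_{L^2(W^{-1})}$.

When $h_I'=h_I$, $\kappa_I=\chi_I/|I|$ and $\|\beta\|_{BMO}\le1$, we call the operator in \eqref{para} a \emph{paraproduct}. Paraproducts are local.

\subsection{Dyadic representation}\label{repr}
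Split the variables as $(x,y)$, where $x$ consists of those with index in $\sigma\subset\{1,\dots,k\}$. A \emph{model operator} has the form
\begin{equation}\label{U}
Uf=\sum_K\sum_{I\in\ch^{\bi}(K)}\sum_{J\in\ch^{\bi'}(K)}\frac{|I|^{1/2}|J|^{1/2}}{|K|}\,h_J\otimes P_{IJ}f_I ,
\end{equation}
where $h_I,h_J$ are cancellative in each variable of $x$, and the $P_{IJ}$ are linear and uniformly local in $y$. If $\sigma=\emptyset$, this is a single local operator. The largest entry $i$ of $\bi,\bi'$ is the \emph{complexity}. If the $P_{IJ}$ are numbers of modulus at most one, $U$ is a \emph{shift} in the variables $x$.

We use the representation theorem of Hyt\"onen \cite{H} ($k=1$), Martikainen \cite{Ma} ($k=2$) and Ou \cite[Sections 4 and 5]{O}. For a $k$-parameter \cz operator there is $\delta>0$ such that
\begin{equation}\label{rep}
\av{Tf,\phi}=C\,\E\sum_{\bi,\bi'}2^{-\delta i}\av{U^{\bi,\bi'}f,\phi},\qquad f,\phi\in L^2 .
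\end{equation}
The expectation is over random dyadic grids. Each $U^{\bi,\bi'}$ is a sum of boundedly many operators \eqref{U} on the whole grid, of complexity at most $i$, which either are shifts in all variables or have paraproducts as the $P_{IJ}$. For $k=1$ these are shifts and paraproducts, with $L^4$ and $L^{4/3}$ norms at most polynomial in $i$.

Keeping finitely many terms and finitely many Haar coefficients of the symbols gives operators of the same kind. They converge weakly on $L^2$ to the original one. For $k=1$ they and their adjoints converge strongly on $L^4$. A truncated operator acts separately on each large dyadic rectangle, and sees only the averages $Ef$ of $f$ over small ones. If $|\phi|\le w\in A_r$, then $|E\phi|\le Ew$, and $Ew$ has $A_r$ constant at most $[w]_{A_r}$ in the resulting finite models. Moreover, the model functions $M(Ef)$ and $M^2(Ef)$ are bounded by $Mf$ and $M^2f$. Thus uniform $L^1(w)$ estimates pass from finite models to $\R^n$.

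\section{Proof of Theorem \ref{control}}\label{three}

Theorems \ref{merry}--\ref{stable} are stated in a finite model, with constants independent of it.

Let $e_K$ run over the tensor products whose $j$-th factor is either a Haar function on $K_j$, or $|K_j|^{-1/2}\chi_{K_j}$ with $K_j$ in the last generation. They form $2^k$ orthonormal systems. Given numbers $a_K\ge0$, apply Bessel's inequality to the restrictions of $g$ to the level sets of $\max_Ka_K\chi_K$, as in Chang, Wilson and Wolff \cite{CWW}. This gives
\begin{equation}\label{bessel}
\sum_Ka_K\av{g,e_K}^2\le2^k\int\max_K(a_K\chi_K)\,g^2 .
\end{equation}
Let $\mathcal F_i(K)$ be the family of rectangles in $K$ which are at most $i+1$ generations below it in each variable. The next inequality adds a denominator and a delay to that of Merryfield.

\begin{theorem}\label{merry}
Let $0\le\theta<1$, and let the entries of $\bi$ be at most $i$. For all functions $u$, $g$ and $F>0$,
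$$\sum_R\frac{u_R^2}{\av F_R^\theta}\av g_{R^{(\bi)}}^2\le C_\theta(1+i)^k
\sum_K\av{g,e_K}^2\sum_{V\in\mathcal F_i(K)}\frac{|V|}{|K|}\frac{\av u_V^2}{\av F_V^\theta}.$$
\end{theorem}

\begin{proof}
Put $B(u,F)=u^2F^{-\theta}$. Both sides are sums of terms $B(\lambda u,\mu F)(\nu g)^2$, where $\lambda,\nu$ are linear functionals and $\mu$ is an average. The inequality for $k=1$ can therefore be applied in one variable after another, and we assume $k=1$.

Fix a cube $I$. Let $u_0,F_0,g_0$ be the averages over $I$, let $u_1,F_1,g_1$ be the averages over a random child, and put $B_l=B(u_l,F_l)$. Set
$$\Delta=B_1-B_0-\nabla B(u_0,F_0)\cdot(u_1-u_0,F_1-F_0),$$
so that $\E\Delta=\E B_1-B_0$. We claim that
\begin{equation}\label{convex}
(u_1-u_0)^2F_0^{-\theta}\lesssim\Delta,\qquad(B_1-B_0)^2\lesssim\Delta\,(B_0+B_1).
\end{equation}
This is clear for $\theta=0$. For $\theta>0$ we may assume $F_0=1$, so that $t=F_1\le2^n$. Then
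\begin{align*}
\Delta&=t^{-\theta}(u_1-t^\theta u_0)^2+u_0^2\big(1+\theta(t-1)-t^\theta\big)\\
&\gtrsim t^{-\theta}(u_1-t^\theta u_0)^2+u_0^2(t-1)^2 .
\end{align*}
Since $|t^s-1|\le|t-1|$ for $0\le s\le1$, this dominates both $(u_1-u_0)^2$ and $(t^{-\theta/2}u_1-u_0)^2$, which proves \eqref{convex}.

From $g_1^2\ge g_0^2+2g_0(g_1-g_0)$ and \eqref{convex} we obtain
\begin{align*}
\E(B_1g_1^2)-B_0g_0^2&\ge g_0^2\,\E\Delta+2g_0\,\E\big((B_1-B_0)(g_1-g_0)\big)\\
&\ge\tfrac12g_0^2\,\E\Delta-C\,\E B_1\,\E(g_1-g_0)^2 ,
\end{align*}
where we also used $B_0+B_1\le2^{n+1}\E B_1$. Multiply by $|I|$ and sum over the cubes that have children. The left side telescopes to
$$\int B(u,F)g^2-|Q_1|\,B(\av u_{Q_1},\av F_{Q_1})\av g_{Q_1}^2 .$$
The integral is the contribution of the last generation to the right side of the theorem. The subtracted term is the contribution of the constant Haar function to the left side. By the first part of \eqref{convex}, the case $i=0$ follows.

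For a delay $i\ge1$ we write
$$\av g_{I^{(i)}}^2\le(1+i)\Big(\av g_I^2+\sum_{l=1}^i\big(\av g_{I^{(l)}}-\av g_{I^{(l-1)}}\big)^2\Big).$$
The first term has been treated. The $l$-th square vanishes unless $I\in\ch^l(K)$ for some $K$, and then it is at most $C|K|^{-1}\sum_{h_K}g_K^2$. It remains to note that
$$\sum_{I\in\ch^l(K)}\frac{u_I^2}{\av F_I^\theta}\lesssim\sum_{V\in\ch^{l+1}(K)}|V|\frac{\av u_V^2}{\av F_V^\theta},$$
because $\av F_V\le2^n\av F_I$ for each child $V$ of $I$.
\end{proof}

Taking $\theta$ close to $1$ makes the cost of the complexity small.

\begin{theorem}\label{model}
Let $U$ be a model operator as in \eqref{U}, and let $U'$ be the identity or a shift in some of the variables $y$. If both have complexity at most $i$, then for every $\varepsilon>0$
$$UU'f\prec2^{\varepsilon i}Mf,$$
with constants independent of $i$.
\end{theorem}

\begin{proof}
For a family $(\phi_I)$ of functions of $y$, define
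$$\mathcal A_{\bi}(\phi_I)=\Big(\sum_K\Big(\frac1{|K|}\sum_{I\in\ch^{\bi}(K)}|I|^{1/2}|\phi_I(y)|\Big)^2\chi_K(x)\Big)^{1/2}.$$
If the $P_I$ are uniformly local, we may add the $L^1(w)$ cases of \eqref{local} and use (i) to get $\sum_I|P_I\phi_I|\prec\sum_IS\phi_I$. Applying this for each $K$, with $p=2$ and the weight $\av w_K$, we find
\begin{equation}\label{Alocal}
\mathcal A_{\bi}(P_I\phi_I)\prec\mathcal A_{\bi}(S\phi_I).
\end{equation}
Next, \eqref{local} for the identity in the variables $x$ gives
$$\|Uf\|_{L^2(w)}^2\lesssim\sum_J\int(Uf)_J^2\av w_J\,dy .$$
Argue in the same way for each $J$, with the weight $\av w_J$, and sum over $J\in\ch^{\bi'}(K)$. We get $Uf\prec\mathcal A_{\bi}(Sf_I)$, and hence
\begin{equation}\label{UA}
UU'f\prec\mathcal A_{\bi}(SU'f_I).
\end{equation}

Fix $1<q<2$ with $n(q-1)<\varepsilon$, and let $\theta=2-q$. Fix $w\in A_\infty$ and write $\|\cdot\|$ for the norm of $L^q(w)$. Let $F=|f|+\eta$ with $\eta>0$, and set
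$$N_I(y)=\max_{V\ni y}\av F_{I\times V},\qquad
\mathcal N=\max_{\sigma,\bl,K}\ \chi_K(x)\sum_{I\in\ch^{\bl}(K)}\frac{|I|}{|K|}N_I(y).$$
The last maximum is over all splittings of the variables and all $\bl$ with entries at most $i$.

Let $\bl$ be the input complexity of $U'$, extended by zero to all the variables $y$. By the Cauchy--Schwarz inequality and the concavity of $t^\theta$,
\begin{align*}
(SU'f_I)^2&\lesssim\sum_L\Big(\frac1{|L|}\sum_{V\in\ch^{\bl}(L)}|V|^{1/2}|f_{I\times V}|\Big)^2\chi_L\\
&\lesssim N_I^\theta\sum_V\frac{f_{I\times V}^2}{\av F_{I\times V}^\theta}\frac{\chi_{V^{(\bl)}}}{|V^{(\bl)}|}.
\end{align*}
The same two inequalities, applied to the sum over $I$, give
$$\mathcal A_{\bi}(SU'f_I)^2\lesssim\mathcal N^\theta G,\qquad
G=\sum_R\frac{f_R^2}{\av F_R^\theta}\frac{\chi_{R^{(\bi,\bl)}}}{|R^{(\bi,\bl)}|}.$$
For $V\in\mathcal F_i(K)$ we have $\av F_V\le2^{n(i+1)}\av F_K$. Thus
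$$\sum_{V\in\mathcal F_i(K)}\frac{|V|}{|K|}\frac{\av f_V^2}{\av F_V^\theta}
\le\sum_{V\in\mathcal F_i(K)}\frac{|V|}{|K|}\av F_V^q\lesssim(1+i)^k2^{ni(q-1)}\av F_K^q .$$
Now \eqref{root}, Theorem~\ref{merry} with $g=w^{1/2}$, and \eqref{bessel} yield
$$\int Gw\lesssim\Lambda\|MF\|^q,\qquad\Lambda=(1+i)^{2k}2^{ni(q-1)}.$$
By H\"older's inequality,
\begin{equation}\label{half}
\|\mathcal A_{\bi}(SU'f_I)\|\lesssim\Lambda^{1/2}\|MF\|^{q/2}\|\mathcal N\|^{1-q/2}.
\end{equation}
We only used $|f|\le F$. So \eqref{half} also holds with $F$ in place of $f$, for every splitting and every complexity at most $i$.

This allows us to absorb $\mathcal N$. For $I\in\ch^{\bl}(K)$ and $j\in\sigma$,
$$\frac{\chi_{I_j}}{|I_j|}=\frac{\chi_{K_j}}{|K_j|}+\sum_{I_j\subsetneq L_j\subset K_j}\av{h_{L_j}}_{I_j}h_{L_j},$$
with cancellative $h_{L_j}$. Multiplying these identities, we find that for $x\in K$
$$N_I(y)\le\sum_{\tau\subset\sigma}\sum_L|L|^{-1/2}(F_L)^*(x_{\sigma\setminus\tau},y),$$
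where $L=\prod_{j\in\tau}L_j$ and $I_j\subsetneq L_j\subset K_j$. When we average over $I$, each $L$ receives the factor $|L|/\prod_{j\in\tau}|K_j|$. Therefore
$$\mathcal N\le\sum_{\tau\subset\{1,\dots,k\}}\ \sum_{\bl\in\{0,\dots,i\}^\tau}\mathcal A_{\bl}\big((F_L)^*\big),$$
where $\mathcal A_{\bl}$ refers to the splitting given by $\tau$. By \eqref{Alocal} and \eqref{half},
$$\|\mathcal N\|\lesssim(1+i)^k\Lambda^{1/2}\|MF\|^{q/2}\|\mathcal N\|^{1-q/2}.$$
Since the model is finite, we can solve for $\|\mathcal N\|$. Inserting the result in \eqref{half} and using \eqref{UA}, we obtain
$$\|UU'f\|\lesssim(1+i)^k\Lambda\|MF\|\lesssim2^{\varepsilon i}\|MF\|.$$
Let $\eta\to0$ and apply (i).
\end{proof}

We turn to the sharp function. Let $x$ be the $j$-th variable and $y$ the others, and define
$$M_j^\#u(x,y)=\max_{V\ni y}\Big(\av{|u|}_{Q_j\times V}+\max_{I\ni x}\av{|u-\av u_I|}_{I\times V}\Big).$$
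Note that $\av u_I$ is a function of $y$, not a constant.

\begin{theorem}\label{sharp}
For every $j$ and every $u\ge0$ we have $Mu\prec M_j^\#u$.
\end{theorem}

\begin{proof}
For a function $\psi$ of $x$ alone, let $\psi^\#=M_j^\#\psi$. We first show that, for any function $\zeta$ of $x$,
\begin{equation}\label{one}
\sum_I\psi_I^2\av\zeta_I^2\lesssim\int(\psi^\#)^2\zeta^2 .
\end{equation}
The term of the constant Haar function is clearly bounded by the right side. For the others, let $\Omega_l=\{\psi^\#>2^l\}$. Replace $\psi$ by its average on each maximal cube of $\Omega_{l+1}$. The new function has mean oscillation at most $2^{l+1}$ on every dyadic cube, and the same coefficients $\psi_I$ for $I\not\subset\Omega_{l+1}$. The John--Nirenberg inequality and Carleson's embedding theorem give
$$\sum_{I\subset\Omega_l,\ I\not\subset\Omega_{l+1}}\psi_I^2\av\zeta_I^2\lesssim4^l\int_{\Omega_l}\zeta^2 .$$
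Summing over $l$ proves \eqref{one}.

Let $w\in A_\infty$ and $g=w^{1/2}$. Since $Mu=u^*$, \eqref{local} and \eqref{root} give
$$\|Mu\|_{L^2(w)}^2\lesssim\sum_I\sum_Vu_{I\times V}^2\av g_{I\times V}^2 .$$
For each $I$, apply Theorem~\ref{merry} in the variables $y$ to $u_I$ and $\av g_I$, with $\theta=0$ and $i=0$. Write $\psi^V=\av u_V$ and $\zeta^K=\av{g,e_K}$, which are functions of $x$. By \eqref{one}, the sum is at most a constant times
$$\sum_K\sum_{V\in\mathcal F_0(K)}\sum_I(\psi^V)_I^2\av{\zeta^K}_I^2
\lesssim\int\sum_K\sum_{V\in\mathcal F_0(K)}\big((\psi^V)^\#\zeta^K\big)^2dx .$$
Each $\mathcal F_0(K)$ has boundedly many members, and for these $(\psi^V)^\#(x)\le2^nM_j^\#u(x,y)$ whenever $y\in K$. So \eqref{bessel} in the variables $y$ bounds the last expression by $C\int(M_j^\#u)^2w$, and (i) applies.
\end{proof}

The following consequence serves as our substitute for the Coifman--Rochberg theorem.

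\begin{theorem}\label{stable}
If $F\prec G$, then $MF\prec MG$.
\end{theorem}

\begin{proof}
Fix $w\in A_\infty$. Let $Y$ be the Banach lattice with norm
$$\|h\|_Y=\|M(h^2)^{1/2}\|_{L^4(w)},$$
and let $Y'$ be its dual with respect to Lebesgue measure. We claim that $M$ is bounded on $Y'$. Since $M\le M_1\cdots M_k$, where $M_j$ is the maximal operator in the $j$-th variable, it suffices to show that the adjoints of the linearizations of $M_j$ are uniformly bounded on $Y$. Such an adjoint sends $h\ge0$ to
$$u(x,y)=\sum_I\frac{\chi_I(x)}{|I|}\int_{E_I(y)}h(x',y)\,dx',$$
where the sets $E_I(y)\subset I$ are disjoint for each $y$.

On $I\times V$ write $u=v+c(y)$, where $v$ collects the cubes contained in $I$. The $L^2$ maximal theorem in $x$ gives $\av{v^2}_{I\times V}\le4\av{h^2}_{I\times V}$. Moreover $0\le u^2-c(y)^2\le2uv$, and $c=0$ if $I=Q_j$. Hence
$$M_j^\#(u^2)\lesssim M(u^2)^{1/2}M(h^2)^{1/2}.$$
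By Theorem~\ref{sharp},
$$\|u\|_Y^2=\|M(u^2)\|_{L^2(w)}\lesssim\|u\|_Y\|h\|_Y,$$
which proves the claim.

Given $\phi$ in the unit ball of $Y'$, take $W\in A_1$ as in \eqref{rdf}. Then
$$\int|F|^{1/2}|\phi|\le\int|F|^{1/2}W\lesssim\int|G|^{1/2}W\le2\,\||G|^{1/2}\|_Y .$$
Thus $\|MF\|_{L^2(w)}\lesssim\|MG\|_{L^2(w)}$, and (i) applies.
\end{proof}

\begin{proof}[Proof of \eqref{CFa}]
Let $\|b\|_{BMO}=1$. By (i), it suffices to bound \eqref{form} by $C\int M^2f\,w$ when $\phi$ is bounded with compact support and $|\phi|\le w\in A_\infty$. Insert \eqref{rep} for each $T_j$ in \eqref{form}. This is legitimate for bounded $b$, and both sides are continuous in $b\in L^2_{\rm loc}$. Next truncate the dyadic operators, and replace $f,\phi$ by $Ef,E\phi$. These approximations converge in $L^4$, and afterwards $b$ may be replaced by $Eb$. By Section~\ref{repr}, it remains to prove in a finite model that
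\begin{equation}\label{goal}
[U_1,[U_2,\dots[U_k,b]\dots]]f\prec(1+i)^k2^{2\varepsilon i}M^2f
\end{equation}
for every $\varepsilon>0$. Here $U_j$ is a paraproduct or a shift of complexity at most $i$ in the $j$-th variable. As in \cite{LPPW,DO}, we expand $b$ in Haar functions. The commutator becomes $\sum_Rb_R\bigotimes_j[U_j,h_{R_j}]$, and only cancellative $h_{R_j}$ contribute.

In one variable, multiplication by a cancellative $h_I$ equals $\Gamma_I+D_I$, where
$$\Gamma_If=\av f_Ih_I+\sum_{h_I'}\av{f,h_I'}h_Ih_I',\qquad D_Ih_J=\av{h_I}_Jh_J ,$$
and $h_I'$ runs over the cancellative Haar functions on $I$. Hence
$$[U,h_I]=U\Gamma_I-\Gamma_IU+[U,D_I].$$
If $U$ is a shift we keep these three terms. If $U$ is a paraproduct we join the last two into $\Theta_I=[U,D_I]-\Gamma_IU$. The commutator is then a sum of at most $3^k$ operators $\pm U_\alpha\widetilde UU_\gamma$, where
$$\widetilde U=\sum_Rb_R\bigotimes_{j\in\sigma}[U_j,D_{R_j}]\otimes\bigotimes_{j\in\alpha\cup\gamma}\Gamma_{R_j}\otimes\bigotimes_{j\in\rho}\Theta_{R_j}.$$
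The sets $\alpha,\gamma,\sigma,\rho$ partition $\{1,\dots,k\}$, and $U_j$ is a shift for $j\in\gamma\cup\sigma$ and a paraproduct for $j\in\rho$.

We first check that
$$P_\beta=\sum_V\beta_V\bigotimes_{j\in\alpha\cup\gamma}\Gamma_{V_j}\otimes\bigotimes_{j\in\rho}\Theta_{V_j}$$
is local when $\|\beta\|_{BMO}\le1$. The support condition follows from
$$\Gamma_Ih_J=(h_I-\av{h_I}_J)h_J,\qquad\Theta_Ih_J=(\av{h_I}_J-h_I)Uh_J,$$
since the paraproduct $U$ is local. For the weighted bound, note that $U$ is $\Pi$ or $\Pi^*$, where $\Pi f=\sum_Ja_J\av f_Jh_J$. With $a^I=\sum_{J\subsetneq I}a_Jh_J$ we have
$$[\Pi,D_I]f=-a^I\,\Gamma_If=-\Pi(\av f_Ih_I)-\sum_{h_I'}\av{f,h_I'}\,a^Ih_Ih_I',$$
and $[\Pi^*,D_I]=-[\Pi,D_I]^*$. By the John--Nirenberg inequality, $a^Ih_Ih_I'$ is an admissible $\kappa_I$. So $(\Gamma_I)$ and $(\Theta_I)$ are sums of boundedly many elementary families, possibly composed with $\Pi$ or $\Pi^*$. These factors do not depend on $I$ and are bounded on $L^2(W)$ for $W\in A_2$. Hence \eqref{para} applies, and $P_\beta$ is local.

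If $U$ is a shift, with $Uh_I=\sum_Ja_{IJ}h_J$, then
$$[U,D_L]h_I=\sum_Ja_{IJ}\big(\av{h_L}_I-\av{h_L}_J\big)h_J .$$
Thus $\widetilde U$ has the form \eqref{U}, and $P_{IJ}$ is $P_\beta$ times a number of modulus at most one, where
$$\beta=\sum_Lb_L\prod_{j\in\sigma}\big(\av{h_{L_j}}_{I_j}-\av{h_{L_j}}_{J_j}\big).$$
A term vanishes unless each $L_j$ lies in $K_j$ and contains $I_j$ or $J_j$. This leaves at most $C(1+i)^k$ terms. The product is at most $2^k|L|^{-1/2}$ in modulus, and $\|b_L\|_{BMO}\le|L|^{1/2}$, as one sees by testing on sets $L\times\Omega$. Hence $\|\beta\|_{BMO}\lesssim(1+i)^k$. If $\sigma$ contains all the variables, this is a bound for the number $|\beta|$.

It follows that $\widetilde U$ is $C(1+i)^k$ times a model operator. Theorem~\ref{model} gives
$$\widetilde UU_\gamma f\prec(1+i)^k2^{\varepsilon i}Mf.$$
Since $U_\alpha$ is also a model operator, Theorems~\ref{model} and~\ref{stable} give
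$$U_\alpha\widetilde UU_\gamma f\prec2^{\varepsilon i}M(\widetilde UU_\gamma f)\prec(1+i)^k2^{2\varepsilon i}M^2f .$$
This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of \eqref{CFb}]
Theorem~\ref{model} with $\varepsilon<\delta$, together with Section~\ref{repr}, shows that
\begin{equation}\label{CF0}
\int|Tf|\,w\lesssim\int Mf\,w,\qquad f\in L^2,\ w\in A_\infty .
\end{equation}
By (i), this settles the case $m=0$.

Let $m\ge1$, $\|b_j\|_{bmo}=1$ and $w\in A_r$ with $r>1$. As in \cite{PPTT} we subtract constants from the symbols, but we choose them on level sets rather than on cubes. For $\lambda\in\mathbb Z^m$ let
$$E_\lambda=\bigcap_j\{\lambda_j\le b_j<\lambda_j+1\},\qquad d_\lambda=1+\sum_j|b_j-\lambda_j|.$$
Replacing $b_j$ by $b_j-\lambda_j$ and expanding, we see that on $E_\lambda$
$$|\Tb f|\le\sum_{\tau\subset\{1,\dots,m\}}\Big|T\Big(f\prod_{j\in\tau}(b_j-\lambda_j)\Big)\Big|.$$
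Fix $\eta>0$ so small that the weights $e^{-\eta d_\lambda}w$ and $e^{\pm\eta b_j}w$ are uniformly in $A_r$. Since $d_\lambda\le m+1$ on $E_\lambda$, \eqref{CF0} gives
$$\int|\Tb f|\,w\lesssim\sum_\lambda\int M(d_\lambda^mf)\,e^{-\eta d_\lambda}w .$$
Put $\omega_R=\sum_j|b_j-\av{b_j}_R|$. Then $d_\lambda(z)\le d_\lambda(x)+\omega_R(x)+\omega_R(z)$, and so by \eqref{holder}
$$M(d_\lambda^mf)\lesssim d_\lambda^m\,(\Mlog f+H),\qquad H=\sup_R\omega_R^m\av{|f|}_R\chi_R .$$
The function $\sum_\lambda d_\lambda^me^{-\eta d_\lambda}$ is bounded, so it remains to estimate $\int Hw$.

Let $\beta$ run over the functions $\pm b_j$. We have $\omega_R^m\lesssim\sum_\beta e^{\eta(\beta-\av\beta_R)}$, and $\av{|f|}_R\le Mf$ on $R$. Jensen's inequality then gives
$$H\lesssim\sum_\beta e^{\eta\beta}\,M\big((e^{-\eta\beta}Mf)^{1/r}\big)^r .$$
As $M$ is bounded on $L^r(e^{\eta\beta}w)$, we get $\int Hw\lesssim\int Mf\,w$. Since $Mf\le\Mlog f$, this proves \eqref{CFb} for $p=1$, and (i) gives the other exponents.
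\end{proof}

\section{Proof of Theorem \ref{endpoint}}\label{four}

We first record the distribution of the two maximal functions. For $M$ itself the estimate is classical; see Bagby and Kurtz \cite{BK}.

\begin{theorem}\label{maximal}
Let $w\in A_1$. Then, for all $t>0$,
\begin{align*}
w(\{M^2f>t\})&\lesssim\int\Phi_{2k-1}(|f|/t)\,w,\\
w(\{\Mlog f>t\})&\lesssim\int\Phi_{m+k-1}(|f|/t)\,w .
\end{align*}
\end{theorem}

\begin{proof}
The slices of $w$ are uniformly in $A_1$, so
$$w(\{M_jf>s\})\lesssim\frac1s\int_{\{|f|>s/2\}}|f|\,w.$$
Integration in $s$ gives
$$\int_{\{M_jf>1\}}\Phi_a(M_jf)\,w\lesssim\int\Phi_{a+1}(|f|)\,w .$$
Let $A$ be a composition of operators $M_l$ which is of weak type $\Phi_a$. Since
$$AM_jf\le1+A(\chi_{\{M_jf>1\}}M_jf),$$
the operator $AM_j$ is of weak type $\Phi_{a+1}$. By induction, $M$ is of weak type $\Phi_{k-1}$ and $M^2$ is of weak type $\Phi_{2k-1}$. Finally,
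$$\{\Mlog f>t\}\subset\{M(\Phi_m(|f|/t))>1\}$$
and $\Phi_{k-1}\circ\Phi_m\lesssim\Phi_{m+k-1}$.
\end{proof}

To transfer these bounds to the commutators we use a simple form of modular extrapolation, in the spirit of \cite{CGMP}. If $F\prec G$, $G\ge0$ and $w\in A_1$, then
\begin{equation}\label{modular}
w(\{|F|>1\})\lesssim\int\min(G^2,G^{1/2})\,w .
\end{equation}
Indeed, assume that the right side is finite, and apply \eqref{rdf} in $L^2(w)$ to $G^{1/4}\chi_{\{G>1\}}$. Then $v=\max(W,1)$ is in $A_1$, so $wv^{-6}\in A_7$ with a constant depending only on $[w]_{A_1}$. Hence
$$w(\{|F|>1\})\le w(\{W>1\})+\int F^2v^{-6}w\lesssim\int W^2w+\int G^2v^{-6}w .$$
The first term is at most $4\int_{\{G>1\}}G^{1/2}w$, and $G^2v^{-6}\le\min(G^2,G^{1/2})$. This proves \eqref{modular}.

By homogeneity we may take $t=1$ in Theorem~\ref{endpoint}. Let $(F,G,a)$ be either $(C_bf,M^2f,2k-1)$ or $(\Tb f,\Mlog f,m+k-1)$. Theorem~\ref{control} says that $F\prec G$. Since $\Phi_a$ is submultiplicative, \eqref{modular} and Theorem~\ref{maximal} give
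\begin{align*}
w(\{|F|>1\})&\lesssim\int_0^\infty\min(s,s^{-1/2})\,w(\{G>s\})\,ds\\
&\lesssim\Big(\int_0^\infty\min(s,s^{-1/2})\,\Phi_a(1/s)\,ds\Big)\int\Phi_a(|f|)\,w .
\end{align*}
The integral in $s$ converges, which proves \eqref{weaka} and \eqref{weakb}. Their sharpness was shown in the introduction. \qed

\end{document}
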